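\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Ev}{\operatorname{Ev}}

\title[$A_\infty$-types of gauge groups]{Infiniteness and classification of $A_\infty$-types of gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S05; Secondary 55P15, 55P48, 55R35}
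\keywords{gauge group, $A_\infty$-type, mapping space}

\begin{document}

\begin{abstract}
Let $G$ be a compact connected Lie group with center $Z$, and let $P$ run through the principal $G$-bundles over a connected finite complex $K$. Kishimoto and Tsutaya proved that if $G$ is simple and $K$ is a sphere, then infinitely many $P$ yield infinitely many $A_\infty$-types of gauge groups. We prove for all $G$ and $K$ that there are infinitely many $A_\infty$-types exactly when there are infinitely many bundles $P/Z$. We also classify the $A_\infty$-types over $S^4$ for every simple $G$, and over $S^d$ for simply connected simple $G$ whenever $\pi_d(BG)$ is infinite and torsion free.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group with center $Z$, and let $K$ be a connected finite complex. The automorphisms of a principal $G$-bundle $P$ over $K$ form a topological group $\G(P)$, the \textit{gauge group} of $P$. Crabb and Sutherland \cite{CS} asked whether only finitely many homotopy types occur among the groups $\G(P)$, and among their classifying spaces $B\G(P)$, as $P$ varies. They answered the first question affirmatively, even for H-types, and Tsutaya \cite{Ts1} extended this to $A_n$-types for all finite $n$. The second question concerns the \textit{$A_\infty$-types} of gauge groups, that is, the homotopy types of $B\G(P)$, and here the answer can be negative.

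For $G=\SU(2)$ and $K=S^4$, Masbaum \cite{Ma} found infinitely many $A_\infty$-types, and Tsukuda \cite{Tk1} showed that they are classified by the absolute value of the second Chern number; see \cite{Ts2} for a correction at the prime $2$. Kono and Tsukuda \cite{KoT1} studied $\SU(2)$-bundles over other $4$-manifolds. Tsukuda's argument uses the exponents of the homotopy groups of $S^3$. In \cite{Tk2} he reported the same result for $\SO(3)$, and for $\SU(n)$ and $\Sp(n)$ the weaker statement that the evaluation fibrations are so classified. The most general result known to us is that of Kishimoto and Tsutaya \cite{KT}: if $G$ is simple, $K$ is a sphere and there are infinitely many $P$, then there are infinitely many $A_\infty$-types.

Our first theorem answers the second question for all $G$ and $K$.

\begin{theorem}
\label{main}
For a compact connected Lie group $G$ and a connected finite complex $K$, the following are equivalent, where $P$ ranges over all principal $G$-bundles over $K$.
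\begin{enumerate}
\item The groups $\G(P)$ have infinitely many $A_\infty$-types.
\item For every prime $p$, the $p$-completions $B\G(P)^\wedge_p$ have infinitely many homotopy types.
\item The $G/Z$-bundles $P/Z$ have infinitely many isomorphism types.
\item For some $j\ge4$, both $H^j(K;\Q)$ and $\pi_j(BG)\otimes\Q$ are non-zero.
\end{enumerate}
If $G$ is semisimple, these hold if and only if there are infinitely many $P$.
\end{theorem}

Over spheres we go on to ask which gauge groups are $A_\infty$-equivalent. Let $P_\alpha$ be the bundle classified by $\alpha\colon K\to BG$.

\begin{theorem}
\label{multiple}
Let $G$ be a compact connected Lie group, $d\ge3$, $\alpha\in\pi_d(BG)$ and $k,l\in\Z$. Then $B\G(P_{k\alpha})^\wedge_p\simeq B\G(P_{l\alpha})^\wedge_p$ if and only if $k\alpha$ and $l\alpha$ generate the same $\Z_{(p)}$-submodule of $\pi_d(BG)\otimes\Z_{(p)}$. If $\alpha$ has infinite order, then $\G(P_{k\alpha})$ and $\G(P_{l\alpha})$ are $A_\infty$-equivalent if and only if $k=\pm l$.
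\end{theorem}

Since $\pi_4(BG)\cong\Z$ for $G$ simple, Tsukuda's theorem extends as follows.

\begin{corollary}
For every compact connected simple Lie group $G$, the gauge groups of the bundles over $S^4$ classified by $k,l\in\Z\cong\pi_4(BG)$ are $A_\infty$-equivalent if and only if $k=\pm l$.
\end{corollary}

The last theorem compares classes which need not be multiples of a common one. Recall that $G$ has \textit{type} $n_1\le\cdots\le n_\ell$ if it is rationally equivalent to $S^{2n_1-1}\times\cdots\times S^{2n_\ell-1}$.

\begin{theorem}
\label{classification}
Let $G$ be a compact simply connected simple Lie group such that $\pi_d(BG)$ is infinite, and let $\alpha,\beta\in\pi_d(BG)$.
\begin{enumerate}
\item Suppose $\pi_d(BG)$ is torsion free. Then $\G(P_\alpha)$ and $\G(P_\beta)$ are $A_\infty$-equivalent if and only if $\beta=\pm\sigma_*\alpha$ for an automorphism $\sigma$ of $G$.
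\item Suppose $d<2n_\ell$. If $\G(P_\alpha)$ and $\G(P_\beta)$ are $A_\infty$-equivalent, then $\beta\equiv\pm\sigma_*\alpha$ modulo torsion for an automorphism $\sigma$ of $G$.
\end{enumerate}
In both cases each $A_\infty$-type comes from only finitely many bundles.
\end{theorem}

By Bott periodicity, part (1) covers $\SU(n)$ and $\Sp(n)$ over every sphere carrying infinitely many bundles. When $\pi_d(BG)$ has torsion we do not obtain a complete classification. We do not determine the torsion ambiguity in (2), and for $d=2n_\ell$ we do not prove that each $A_\infty$-type comes from finitely many bundles. Theorems \ref{main} and \ref{multiple} hold in these cases too.

The proofs build on several earlier ideas. Detecting $P$ by sections of the evaluation fibration over skeleta of $BG$ comes from \cite{Tk1,KK,KT}, and comparing the obstructions for $\alpha$ and $p\alpha$ is due to Tsukuda. We replace his exponent argument by a count of maps from finite complexes, in the spirit of Lov\'asz \cite{Lo}; for the role of evaluation subgroups, compare \cite{LS}. The use of $\mathscr{P}^1$ at large primes to produce a linear map of Cartan subalgebras is modelled on Adams and Mahmud \cite{AM}.

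\section{Preliminaries}

We gather here the facts on mapping spaces and classifying spaces needed later. Spaces are replaced by CW approximations when necessary.

\subsection{Mapping spaces}

We write $[Y,X]$ for the set of free homotopy classes and $\map(Y,X;f)$ for the component of $f$ in the free mapping space. By \cite{Go,AB},
\begin{equation}
\label{BG}
B\G(P_\alpha)\simeq\map(K,BG;\alpha).
\end{equation}
Evaluation at the basepoint of $K$ is denoted by $\omega$. The group $\G(P)$ is the group of sections of the adjoint bundle $P\times_GG=(P/Z)\times_{G/Z}G$. Hence it depends only on $P/Z$.

We use the following standard properties of $p$-completion.

\begin{proposition}
[{\cite{BK,Su,MP}}]
\label{completion}
Let $X$ be a connected nilpotent space of finite type and let $Y$ be a connected finite complex.
\begin{enumerate}
\item The space $\map(Y,X;f)$ is nilpotent of finite type, and its $p$-completion is $\map(Y,X^\wedge_p;f)$.
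\item The functor $\map(-,X^\wedge_p)$ takes mod $p$ homology equivalences to homotopy equivalences.
\item The set $[Y,X^\wedge_p]$ is profinite, naturally in $Y$, and $s\mapsto s^*x$ is locally constant on it for each $x\in H^*(X^\wedge_p;\F_p)$.
\item If $X$ is simply connected, a map $Y\to X$ is null-homotopic as soon as $Y\to X^\wedge_p$ is so for all $p$.
\end{enumerate}
\end{proposition}

\subsection{Classifying spaces}

Choose classes $y_i\in H^{2n_i}(BG;\Z)$ such that $H^*(BG;\Q)=\Q[y_1,\ldots,y_\ell]$ and such that those with $n_i\ge2$ are pulled back from $B(G/Z)$. They define a map
$$h\colon BG\to E=\prod_{i=1}^\ell K(\Z,2n_i)$$
whose homotopy fiber is connected and has finite homotopy groups. From now on we put $B=BG^\wedge_p$.

\begin{theorem}
[Miller \cite{Mi}, Dwyer and Zabrodsky \cite{DZ}]
\label{DZ}
Let $V$ be a finite $p$-group. Every map $BV\to B$ is homotopic to $B\rho$ for some homomorphism $\rho\colon V\to G$, and the inclusion of constant maps $B\to\map(BV,B;0)$ is a homotopy equivalence.
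\end{theorem}

\begin{theorem}
[Dwyer and Wilkerson \cite{DW}; cf. \cite{JMO}]
\label{center}
The multiplication $Z\times G\to G$ induces a homotopy equivalence $BZ^\wedge_p\to\map(B,B;1)$.
\end{theorem}

\begin{theorem}
[Quillen \cite{Q}]
\label{Quillen}
The algebra $H^*(BG;\F_p)$ is finitely generated, and $H^*(BV;\F_p)$ is a finitely generated module over it for every finite subgroup $V$ of $G$. There are finitely many elementary abelian $p$-subgroups $V$ such that the kernel of $H^*(BG;\F_p)\to\prod_VH^*(BV;\F_p)$ is a nilpotent ideal.
\end{theorem}

The next lemma is well known in the theory of $p$-compact groups. We include a proof.

\begin{lemma}
\label{self}
Let $\phi\colon B\to B$ be a map such that $\phi\circ B\rho$ is essential for every injective homomorphism $\rho\colon\Z/p\to G$. Then $\phi$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Put $H=H^*(B;\F_p)$ and $S=\phi^*H$. By Theorem \ref{DZ} and the assumption, the restriction of $\phi$ to an elementary abelian $p$-subgroup $V$ is induced by an injective homomorphism. So $H^*(BV;\F_p)$ is a finitely generated $S$-module. Since $S$ is noetherian, Theorem \ref{Quillen} gives a nilpotent ideal $I$ such that $H/I$ is a finitely generated $S$-module. Filtering by the powers of $I$ shows that $H$ is one too.

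Let $\Phi$ be the homotopy fiber of $\phi$. By the Serre spectral sequence of $\Omega B\to\Phi\to B$, the $H$-module $H^*(\Phi;\F_p)$ is finitely generated. The positive degree part of $S$ acts trivially on it, so it is finite dimensional, with top degree $m$, say. The principal fibration $\Omega B\to\Omega B\to\Phi$ has connected fiber, and its spectral sequence gives $H^{m+\dim G}(\Omega B;\F_p)\ne0$. Hence $m=0$. So $\phi$ is a mod $p$ homology equivalence between $p$-complete spaces.
\end{proof}

\section{Proof of Theorem \ref{main}}

The substantial implication is that (4) implies (2), and its proof goes as follows. Put
$$X_\alpha=\map(K,B;\alpha),$$
so that $X_\alpha\simeq B\G(P_\alpha)^\wedge_p$. We first show that if $BG$ maps to $X_\alpha$ surjectively in cohomology, then $P_\alpha/Z$ is trivial at $p$. We then construct bundles for which $P/Z$ is non-trivial at $p$, while such a map exists on an arbitrarily large skeleton of $BG$. By compactness, these bundles cannot give only finitely many homotopy types.

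\begin{proposition}
\label{retract}
If some map $s\colon BG\to X_\alpha$ is surjective in mod $p$ cohomology, then the composite $K\xrightarrow{\alpha}BG\to B(G/Z)^\wedge_p$ is null-homotopic.
\end{proposition}

\begin{proof}
Since $X_\alpha$ is $p$-complete, we may regard $s$ as defined on $B$. Put $\phi=\omega\circ s$, and let $\rho\colon\Z/p\to G$ be injective. Suppose that $\phi\circ B\rho$ is null-homotopic. As $K$ is connected, the adjoint of $s\circ B\rho$ is then a map $K\to\map(B\Z/p,B;0)$. By Theorem \ref{DZ} it deforms into the constant maps, so $s\circ B\rho$ is null-homotopic. Since $s^*$ is surjective, $B\rho$ is trivial in reduced mod $p$ cohomology, which contradicts Theorem \ref{Quillen}.

Thus $\phi$ is a homotopy equivalence by Lemma \ref{self}. The adjoint of $s\circ\phi^{-1}$ is a map $K\to\map(B,B;1)$ whose composite with the evaluation at the basepoint of $B$ is homotopic to $\alpha$. By Theorem \ref{center}, $\alpha$ factors through $BZ^\wedge_p\to B$, and the claim follows.
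\end{proof}

This already characterizes the $A_\infty$-type of the trivial bundle. For related results on the triviality of adjoint bundles, see \cite{KK,KoT2}.

\begin{corollary}
The group $\G(P)$ is $A_\infty$-equivalent to $\G(K\times G)$ if and only if $P/Z$ is trivial.
\end{corollary}

\begin{proof}
The constant maps give a section of $\omega\colon\map(K,BG;0)\to BG$. So if the two groups are $A_\infty$-equivalent, Proposition \ref{retract} applies at every prime, and $P/Z$ is trivial by Proposition \ref{completion}(4). The converse holds since $\G(P)$ depends only on $P/Z$.
\end{proof}

\begin{lemma}
\label{existence}
Let $x\in H^{2n_i}(K;\Z)$, and let $Y$ be a finite subcomplex of $BG$ containing the basepoint. There are an integer $k\ge1$ and a map $\mu\colon K\times Y\to BG$ such that $\mu|_{*\times Y}$ is the inclusion and $(\mu|_{K\times*})^*y_i=kx$.
\end{lemma}

\begin{proof}
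Regard $E$ as a topological abelian group with $C=K(\Z,2n_i)$ as its $i$-th factor, and define
$$\mu_k\colon C\times Y\to E,\qquad\mu_k(c,w)=kc+h(w).$$
On $0\times Y$, the inclusion of $Y$ lifts $\mu_k$ through $h$. Since $BG$ and $E$ are simply connected, the Moore--Postnikov tower of $h$ consists of principal fibrations $E_j\to E_{j-1}$ with fibers $K(A_j,j)$, where $A_j$ is finite.

Suppose that $\mu_k$ has a lift to $E_{j-1}$ extending the given one on $0\times Y$. The obstruction to lifting it further lies in $H^{j+1}(C\times Y,0\times Y;A_j)$. For a prime $q$, the algebra $H^*(C;\F_q)$ is generated by the fundamental class under the Steenrod operations. So multiplication by $q$ on $C$ induces zero on $H^*(C\times Y,0\times Y;\F_q)$. By induction along a composition series of $A_j$, multiplication by $|A_j|$ induces zero on $H^*(C\times Y,0\times Y;A_j)$. Hence $\mu_{k|A_j|}$ lifts to $E_j$ relative to $0\times Y$.

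Take $j>\dim(K\times Y)$ and $k$ such that $\mu_k$ lifts to $E_j$. The composite of this lift with $x\times1\colon K\times Y\to C\times Y$ lifts to $BG$ relative to $*\times Y$, which gives $\mu$.
\end{proof}

\begin{proof}
[Proof of Theorem \ref{main}]
Clearly (2) implies (1), and (1) implies (3) because $\G(P)$ depends only on $P/Z$. If (4) fails, then $H^j(K;\pi_j(B(G/Z)))$ is finite for all $j$. So $[K,B(G/Z)]$ is finite by obstruction theory, and (3) fails. For semisimple $G$ the same argument shows that $[K,BG]$ is finite when (4) fails, while (3) forces $[K,BG]$ to be infinite. So the last assertion follows from the equivalence.

Assume (4), and fix a prime $p$. Choose $i$ with $n_i\ge2$ and a class $x\in H^{2n_i}(K;\Z)$ of infinite order. Give $BG$ a CW structure with finite skeleta $Y_N$. Let $\mu_N$ be the map of Lemma \ref{existence} for $Y_N$, and put $\alpha_N=\mu_N|_{K\times*}$. The class $\alpha_N^*y_i$ is non-zero in $H^{2n_i}(K;\Z_p)$, and $y_i$ comes from $B(G/Z)$. Therefore
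\begin{equation}
\label{essential}
K\xrightarrow{\alpha_N}BG\to B(G/Z)^\wedge_p\quad\text{is essential for every }N.
\end{equation}

Suppose that the spaces $X_{\alpha_N}$ have finitely many homotopy types. Then one of them, say $X=X_{\alpha_{N_0}}$, is homotopy equivalent to $X_{\alpha_N}$ for infinitely many $N$. Let $S_N\subset[Y_N,X]$ consist of the maps whose image in $H^*(Y_N;\F_p)$ contains the image of $H^*(BG;\F_p)$. By Proposition \ref{completion}(3), the $S_N$ form an inverse system of compact Hausdorff spaces under restriction.

The adjoint $Y_N\to X_{\alpha_N}$ of $\mu_N$ lifts the canonical map $Y_N\to B$ through $\omega$. So $S_N$ is non-empty for infinitely many $N$, and hence for all $N$. The inverse limit is then non-empty. An element of it is realized by a map $BG\to X$, which is surjective in mod $p$ cohomology. By Proposition \ref{retract}, this contradicts \eqref{essential}.
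\end{proof}

\section{Proof of Theorem \ref{multiple}}

In this section $K=S^d$ with $d\ge3$, and $X_\alpha=\map(S^d,B;\alpha)$ for $\alpha\in\pi_d(B)=\pi_d(BG)\otimes\Z_p$. We distinguish $X_\alpha$ from $X_{m\alpha}$ by counting maps from a finite complex $Y$ with finite reduced homology. We first show that the count cannot decrease when $\alpha$ is replaced by $m\alpha$, and that it increases if some map $Y\to B$ lifts to $X_{m\alpha}$ but not to $X_\alpha$. We then construct such a map for $\alpha\ne0$ and $m$ divisible by $p$.

Let $M^n=S^{n-1}\cup_pe^n$ be the Moore space. A \textit{test complex} is a based complex built from a point by attaching, one after another, finitely many reduced cones on spaces $M^n$ with $n\ge3$. It is $2$-connected and its homotopy groups are finite $p$-groups. For a test complex $Y$ and a based map $a\colon Y\to B$, put
$$\Pi_a=\pi_d(\map(Y,B),a),\qquad\Gamma_a=\pi_1(\map(Y,B),a).$$
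Let $\epsilon_a\colon\Pi_a\to\pi_d(B)$ be induced by the evaluation at the basepoint of $Y$, and let $\Ev(a)$ be its image. By adjunction, $\alpha\in\Ev(a)$ if and only if $a$ lifts through $\omega\colon X_\alpha\to B$.

The mod $p$ homotopy groups of $B$ are finite. By induction on the number of cones, the space of based maps $Y\to B$ has finitely many components, each with finite homotopy groups. Since $B$ is simply connected, it follows that $[Y,B]$, $\Gamma_a$ and $\ker\epsilon_a$ are finite.

\begin{proposition}
\label{count}
Let $Y$ be a test complex and $m\in\Z$. Then
$$|[Y,X_\alpha]|\le|[Y,X_{m\alpha}]|<\infty.$$
The first inequality is strict if $m\alpha\in\Ev(a)$ and $\alpha\notin\Ev(a)$ for some $a\colon Y\to B$.
\end{proposition}

\begin{proof}
By adjunction, $[Y,X_\alpha]$ is the set of free homotopy classes of maps $S^d\to\map(Y,B)$ which evaluate to $\alpha$. The group $\Gamma_a$ acts on $\Pi_a$ by automorphisms and preserves $\epsilon_a$. Therefore
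$$[Y,X_\alpha]=\coprod_{a\in[Y,B]}\epsilon_a^{-1}(\alpha)/\Gamma_a.$$
For $\gamma\in\Gamma_a$, let $\Pi_a^\gamma$ be the subgroup fixed by $\gamma$. The set $\Pi_a^\gamma\cap\epsilon_a^{-1}(\alpha)$ is a coset of $\Pi_a^\gamma\cap\ker\epsilon_a$ if $\alpha\in\epsilon_a(\Pi_a^\gamma)$, and is empty otherwise. Burnside's orbit counting lemma gives
$$|[Y,X_\alpha]|=\sum_{a\in[Y,B]}\ \sum_{\substack{\gamma\in\Gamma_a\\ \alpha\in\epsilon_a(\Pi_a^\gamma)}}\frac{|\Pi_a^\gamma\cap\ker\epsilon_a|}{|\Gamma_a|}.$$
The summands are positive and independent of $\alpha$. As $\epsilon_a(\Pi_a^\gamma)$ is a subgroup, each pair $(a,\gamma)$ contributing for $\alpha$ also contributes for $m\alpha$. Under the last hypothesis, $(a,1)$ contributes for $m\alpha$ only.
\end{proof}

\begin{lemma}
\label{detect}
If $\alpha\ne0$, there are a test complex $Y$ and a map $a\colon Y\to B$ such that $\alpha\notin\Ev(a)$.
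\end{lemma}

\begin{proof}
Let $\tilde G$ be the universal cover of the commutator subgroup of $G$, and put $\tilde B=B\tilde G^\wedge_p$. This space is $3$-connected, and $\tilde B\to B$ is the $2$-connected cover.

We construct test complexes $*=Y_0\subset Y_1\subset\cdots$ with compatible maps $Y_i\to\tilde B$, whose homotopy fibers we denote by $\Phi_i$. A based map $M^n\to\Phi_i$ consists of a map $M^n\to Y_i$ and a null-homotopy in $\tilde B$. Attaching the corresponding cone gives $Y_{i+1}\to\tilde B$, and the given map becomes null-homotopic in $\Phi_{i+1}$. The sets of based homotopy classes $M^n\to\Phi_i$ are finite. So we can arrange that every such class, for all $i$ and all $n\ge3$, is killed at some stage.

Put $Y_\infty=\bigcup Y_i$. The homotopy fiber of $Y_\infty\to\tilde B$ is $2$-connected and has trivial mod $p$ homotopy groups, so its homotopy groups are uniquely $p$-divisible. Thus $Y_\infty\to\tilde B$ is a mod $p$ homology equivalence.

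Let $a_i\colon Y_i\to B$ be the resulting maps for $i\le\infty$, and suppose $\alpha\in\Ev(a_i)$ for all finite $i$. The sets $\epsilon_{a_i}^{-1}(\alpha)$ are finite and non-empty, so their inverse limit is non-empty. By the Milnor exact sequence, $\alpha$ comes from $\pi_d(\map(Y_\infty,B),a_\infty)$. By Proposition \ref{completion}(2), there is then a map $S^d\times\tilde B\to B$ restricting to $\alpha$ and to the covering map. Its source is $2$-connected, so it lifts to $\tilde B$. Hence $\alpha$ lies in the image of $\pi_d(\map(\tilde B,\tilde B;1))$. This group is trivial by Theorem \ref{center}, since $\tilde G$ has finite center. So $\alpha=0$.
\end{proof}

For $m\in\Z$, let $\delta_m\colon X_\alpha\to X_{m\alpha}$ be the precomposition with a based self-map of $S^d$ of degree $m$. It is a map over $B$, and on the fiber it is the $m$-th power map of $\Omega^dB$.

\begin{proposition}
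\label{separate}
If $\alpha\ne0$ and $p$ divides $m$, there are a test complex $Y$ and a map $a\colon Y\to B$ such that $m\alpha\in\Ev(a)$ and $\alpha\notin\Ev(a)$.
\end{proposition}

\begin{proof}
Among the maps $a\colon Y\to B$ with $\alpha\notin\Ev(a)$, which exist by Lemma \ref{detect}, choose one for which $Y$ has the fewest cones. Write $Y=Y'\cup_\varphi CM$ with $M=M^n$, and let $\chi\colon CM\to B$ be the restriction of $a$. By minimality, $a'=a|_{Y'}$ has lifts $x\colon Y'\to X_\alpha$.

The pullback of $X_\alpha\to B$ along $\chi$ is trivial, with fiber the component $\Omega^d_\alpha B$. So $x\circ\varphi$ determines a map $M\to\Omega^d_\alpha B$. Translating it to the identity component, we get an element
$$o(x)\in A=[M,\Omega^d_0B]\cong[\Sigma^dM,B],$$
which vanishes if and only if $x$ extends to a lift of $a$. The abelian group $A$ is annihilated by $p^2$, and $o(\delta_m\circ x)=m\,o(x)$.

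Since $M$ is a suspension, it has a self-map $p^j$ which is $p^j$ times the identity. Put $Y_j=Y'\cup_{\varphi\circ p^j}CM$, and let $a_j\colon Y_j\to B$ be given by $a'$ and $\chi\circ C(p^j)$. The obstruction to extending $x$ to a lift of $a_j$ is $p^jo(x)$. The obstruction to extending $\delta_m\circ x$ to a lift of $a_j$ is $mp^jo(x)$.

Let $j$ be the largest integer such that $p^jo(x)\ne0$ for all lifts $x$ of $a'$. It exists because this condition holds for $j=0$ and fails for $j\ge2$. Then $a_j$ does not lift to $X_\alpha$. On the other hand $p^{j+1}o(x)=0$ for some $x$, so $mp^jo(x)=0$ and $a_j$ lifts to $X_{m\alpha}$.
\end{proof}

\begin{proof}
[Proof of Theorem \ref{multiple}]
If $m$ is prime to $p$, then $\delta_m$ is a homotopy equivalence by Proposition \ref{completion}(2). So the homotopy type of $X_{k\alpha}$ depends only on the $\Z_{(p)}$-submodule generated by $k\alpha$.

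If $k\alpha$ and $l\alpha$ generate different submodules, then these submodules have generators $\gamma$ and $m\gamma$, in some order, where $\gamma=p^r\alpha$ is non-zero in $\pi_d(B)$ and $p$ divides $m$. By Propositions \ref{count} and \ref{separate}, $|[Y,X_\gamma]|<|[Y,X_{m\gamma}]|$ for some test complex $Y$. Hence $X_{k\alpha}\not\simeq X_{l\alpha}$.

Suppose $\alpha$ has infinite order. If $\G(P_{k\alpha})$ and $\G(P_{l\alpha})$ are $A_\infty$-equivalent, then $k$ and $l$ have the same $p$-adic valuation for every $p$, so $k=\pm l$. Conversely, a reflection of $S^d$ induces an isomorphism $\G(P_{k\alpha})\cong\G(P_{-k\alpha})$.
\end{proof}

\section{Proof of Theorem \ref{classification}}

Let $G$ be simply connected and simple, and let $\pi_d(BG)$ be infinite. Then $d=2n_i$ for some $i$, and $n_1=2<n_2$ if $\ell\ge2$. Put $B_\alpha=\map(S^d,BG;\alpha)$. Until the final proof we fix classes $\alpha,\beta\in\pi_d(BG)$ of infinite order and a homotopy equivalence $f\colon B_\alpha\to B_\beta$.

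We first locate the lowest relation in the mod $p$ cohomology of $B_\alpha$ for large $p$. Since $f$ respects these relations, its effect on rational cohomology turns out to be described by a linear automorphism of the Cartan subalgebra and one scalar. We then normalize both by looking at low dimensional homotopy groups.

Let $e\colon S^d\times B_\alpha\to BG$ be the evaluation map and $u\in H^d(S^d;\Z)$ the generator. Write
$$e^*y_i=1\times y_i+u\times z_i.$$
Here $z_i$ is the integer $y_i(\alpha)$ if $2n_i=d$, and $z_i=0$ if $2n_i<d$. Let $R$ be the polynomial ring over $\Z$ on all $y_i$ and on the $z_j$ with $2n_j>d$. These generators define the map
$$h_*\colon B_\alpha\to\map(S^d,E;h\alpha)\simeq\prod_iK(\Z,2n_i)\times\prod_{2n_j>d}K(\Z,2n_j-d),$$
which is a rational equivalence. So $H^*(B_\alpha;\Q)=R\otimes\Q$. For a polynomial $q$ in the $y_i$ we have
$$e^*q=1\times q+u\times D_\alpha q,\qquad D_\alpha=\sum_iz_i\frac{\partial}{\partial y_i}.$$
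The same applies to $\beta$, and we regard $f^*$ as a graded automorphism $F$ of $R\otimes\Q$. The derivations $D_\alpha$ and $D_\beta$ are non-zero because $\alpha$ and $\beta$ have infinite order.

For almost all $p$ we have $H^*(BG;\F_p)=\F_p[y_1,\ldots,y_\ell]$, and we define the polynomial $q_p$ by $\mathscr{P}^1y_1=q_p(y_1,\ldots,y_\ell)$. For almost all $p$, the map $F$ has a reduction mod $p$, and this is compatible with $f^*$ in mod $p$ cohomology. Indeed, each of the finitely many equations expressing $f^*$ on a generator holds in integral cohomology after multiplication by a positive integer.

\begin{lemma}
\label{relation}
For almost all $p$, the elements $F(D_\beta q_p)$ and $D_\alpha q_p$ of $R\otimes\F_p$ are linearly dependent.
\end{lemma}

\begin{proof}
Since $z_1$ is a constant, $e^*q_p=\mathscr{P}^1e^*y_1=1\times\mathscr{P}^1y_1$. So $D_\alpha q_p$ vanishes in $H^*(B_\alpha;\F_p)$. Likewise $D_\beta q_p$ vanishes in $H^*(B_\beta;\F_p)$, and hence $F(D_\beta q_p)$ vanishes in $H^*(B_\alpha;\F_p)$. It suffices to show that the kernel of $R\otimes\F_p\to H^*(B_\alpha;\F_p)$ is at most one dimensional in degree $2p+2-d$.

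Let $\Phi$ be the homotopy fiber of $h$. For almost all $p$, the group $G$ is $p$-locally the product of the spheres $S^{2n_i-1}$, and the first $p$-torsion in the homotopy of $S^{2n-1}$ is $\Z/p$ in dimension $2n+2p-4$ \cite{Se}. Exactly one $n_i$ equals $2$. So for almost all $p$, the space $\Phi_{(p)}$ is $2p$-connected and $\pi_{2p+1}(\Phi_{(p)})\cong\Z/p$.

The target of $h_*$ is simply connected. So the homotopy fiber $\Psi$ of $h_*$ is connected, and it is a component of the space of sections of a fibration over $S^d$ with fiber $\Phi$. It is nilpotent, and there are exact sequences
$$\pi_{j+d}(\Phi)\to\pi_j(\Psi)\to\pi_j(\Phi).$$
Hence $\tilde H^j(\Psi;\F_p)$ vanishes for $j\le2p-d$ and is at most one dimensional for $j=2p+1-d$. By the Serre spectral sequence, the kernel of the map induced by $h_*$ in mod $p$ cohomology is at most one dimensional in degree $2p+2-d$. Since $R\otimes\F_p$ injects into the cohomology of the target of $h_*$, the lemma follows.
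\end{proof}

Let $T$ be a maximal torus of $G$, let $\ft$ be its complexified Lie algebra, and let $W$ be the Weyl group, which acts irreducibly on $\ft$. A basis $t_1,\ldots,t_\ell$ of $H^2(BT;\Z)$ gives coordinates on $\ft$, and we identify $H^*(BG;\Q)$ with $\Q[t_1,\ldots,t_\ell]^W$. Then $y_1(t)=\frac12\langle t,t\rangle$ for a non-degenerate invariant symmetric bilinear form with integer matrix.

Put $t^{[p]}=(t_1^p,\ldots,t_\ell^p)$. Since $\mathscr{P}^1$ is a derivation with $\mathscr{P}^1t_k=t_k^p$, we have $q_p(y_1(t),\ldots,y_\ell(t))=\langle t,t^{[p]}\rangle$ mod $p$ for almost all $p$. Differentiating in a direction $v$ gives the identity
\begin{equation}
\label{Frobenius}
\sum_i\frac{\partial q_p}{\partial y_i}\bigl(y_1(t),\ldots,y_\ell(t)\bigr)\,(dy_i)_t(v)=\langle v,t^{[p]}\rangle\qquad\text{in }\F_p[t,v].
\end{equation}

\begin{proposition}
\label{linear}
There are $\Lambda\in\mathrm{GL}(\ft)$ normalizing $W$ and $\lambda\in\Q^\times$ such that
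$$Fq=q\circ\Lambda\quad\text{and}\quad F(D_\beta q)=\lambda D_\alpha(q\circ\Lambda)$$
for all $q\in H^*(BG;\Q)$.
\end{proposition}

\begin{proof}
Regard $R\otimes\C$ as the ring of polynomial functions on an affine space with coordinates $(y,z)$. Then $(y',z')=(Fy,Fz)$ is a second system of coordinates. The map $(y_1,\ldots,y_\ell)\colon\ft\to\C^\ell$ is finite and surjective, and its Jacobian is not identically zero. So on a suitable open ball $U$ there are holomorphic maps $t,t'\colon U\to\ft$, avoiding the zeros of the Jacobian, such that $y_i(t)=y_i$ and $y_i(t')=y_i'$. Both $(t,z)$ and $(t',z')$ are local coordinates on $U$. Define holomorphic maps $v,v'\colon U\to\ft$ by
$$(dy_i)_t(v)=D_\alpha y_i,\qquad(dy_i)_{t'}(v')=F(D_\beta y_i)\qquad(1\le i\le\ell).$$
Neither is identically zero. By the chain rule, $D_\alpha q=(dq)_t(v)$ and $F(D_\beta q)=(dq)_{t'}(v')$ for all $q$.

We claim that there is $\mu\in\C^\times$ such that
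\begin{equation}
\label{pairing}
\langle v'(x),t'(\xi)\rangle=\mu\,\langle v(x),t(\xi)\rangle\qquad\text{for all }x,\xi\in U.
\end{equation}
Let $\xi\in U$ have algebraic coordinates. By the formal implicit function theorem, the Taylor series of $t,t',v,v'$ at $\xi$ have coefficients in $\mathcal{O}_L[1/N]$ for some number field $L$ and integer $N\ge1$. We may assume that this ring contains the coordinates of $\xi$. Reduce the series modulo a prime of $L$ with residue field $\F_p$, where $p$ is large. By \eqref{Frobenius}, the Taylor series of $D_\alpha q_p$ and $F(D_\beta q_p)$ are $\langle v,t^{[p]}\rangle$ and $\langle v',t'^{[p]}\rangle$. Modulo terms of order at least $p$, we have $t^{[p]}=t(\xi)^{[p]}=t(\xi)$, and likewise for $t'$.

Consider the pairs formed by corresponding Taylor coefficients at $\xi$ of the functions $\langle v',t'(\xi)\rangle$ and $\langle v,t(\xi)\rangle$. By Lemma \ref{relation}, the pairs of order less than $p$ reduce into a line in $\F_p^2$ which does not depend on $\xi$. Take any two such pairs, possibly at different algebraic points, and a number field which serves for both. This field has infinitely many primes of residue degree one, and the determinant of the two pairs vanishes modulo almost all of them. So the determinant is zero.

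Thus all these pairs lie on one line through the origin of $\C^2$. By the identity theorem and the density of algebraic points, the functions $\langle v'(x),t'(\xi)\rangle$ and $\langle v(x),t(\xi)\rangle$ on $U\times U$ are linearly dependent. Neither is zero, since $t(U)$ and $t'(U)$ are open. This proves \eqref{pairing}.

In the coordinates $(t',z')$, the map $v'$ is a non-zero rational function which is $W$-equivariant in $t'$. So the linear span of $v'(U)$ is a non-zero $W$-invariant subspace, and hence is $\ft$. Applying \eqref{pairing} to $\ell$ points $x$ at which the values of $v'$ form a basis, we get $t'=\Lambda t$ for a linear map $\Lambda$. It is invertible because $t'(U)$ is open.

The equation $y_i(\Lambda t)=Fy_i$ holds on an open set in the variables $(t,z)$, and so holds identically. Its left side is independent of $z$ and its right side is $W$-invariant. Hence $F$ restricts to an automorphism of $H^*(BG;\Q)$, given by $Fq=q\circ\Lambda$. For $w\in W$, the map $\Lambda w\Lambda^{-1}$ then fixes all invariant polynomials, so it belongs to $W$. Moreover $Fy_1=cy_1$ for some $c\in\Q^\times$, that is,
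\begin{equation}
\label{similitude}
\langle\Lambda a,\Lambda b\rangle=c\,\langle a,b\rangle\qquad(a,b\in\ft).
\end{equation}
Now \eqref{pairing} gives $v'=\lambda\Lambda v$ with $\lambda=\mu/c$. Therefore
$$F(D_\beta q)=(dq)_{\Lambda t}(\lambda\Lambda v)=\lambda D_\alpha(q\circ\Lambda).$$
Finally $\lambda$ is rational, since $F$, $D_\alpha$ and $D_\beta$ are defined over $\Q$.
\end{proof}

Let $\Lambda_j$ be the automorphism of $\pi_j(BG)\otimes\Q$ defined by $q(\Lambda_j\gamma)=(q\circ\Lambda)(\gamma)$ for $q\in H^j(BG;\Q)$. For $q$ of degree $d$ we have $D_\alpha q=q(\alpha)$, so Proposition \ref{linear} gives
\begin{equation}
\label{beta}
\beta=\lambda\Lambda_d\alpha\qquad\text{in }\pi_d(BG)\otimes\Q.
\end{equation}

\begin{lemma}
\label{order}
The constant $c$ in \eqref{similitude} is $\pm1$, and $\Lambda$ has finite order.
\end{lemma}

\begin{proof}
The evaluation fibration gives an exact sequence
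$$\pi_4(B_\alpha)\xrightarrow{\omega_*}\pi_4(BG)\to\pi_{d+3}(BG)\to\pi_3(B_\alpha)\to0,$$
in which $\pi_4(BG)\cong\Z$ and $\pi_{d+3}(BG)$ is finite. So the image of $\omega_*$ has index $|\pi_{d+3}(BG)|/|\pi_3(B_\alpha)|$, and this number is the same for $\alpha$ and $\beta$. Hence $y_1$ takes the same non-zero cyclic group of values on $\pi_4(B_\alpha)$ and on $\pi_4(B_\beta)$. Since $f^*y_1=cy_1$, we get $c=\pm1$.

Some power of $\Lambda$ centralizes the finite group $W$, so it is a scalar by Schur's lemma. By \eqref{similitude}, the square of this scalar is $\pm1$.
\end{proof}

\begin{lemma}
\label{lambda}
If $d<2n_\ell$, then $\lambda=\pm1$.
\end{lemma}

\begin{proof}
Let $g$ be the least positive integer of the form $2n_j-d$. We first check that $\pi_g(BG)$ is torsion free. This is clear for $g=2,4$, which covers the classical groups. The exceptional groups have the types
\begin{gather*}
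G_2:2,6;\qquad F_4:2,6,8,12;\qquad E_6:2,5,6,8,9,12;\\
E_7:2,6,8,10,12,14,18;\qquad E_8:2,8,12,14,18,20,24,30.
\end{gather*}
So in the remaining cases $\pi_g(BG)$ is one of
$$\pi_7(G_2),\ \pi_7(F_4),\ \pi_5(E_6),\ \pi_7(E_7),\ \pi_7(E_8),\ \pi_{11}(E_8),$$
and these are all trivial \cite{Mim}.

Let $\iota_\alpha\colon\pi_{d+g}(BG)\cong\pi_g(\Omega^d_\alpha BG)\to\pi_g(B_\alpha)$ be induced by the inclusion of the fiber of $\omega$. For $q\in H^{d+g}(BG;\Q)$ we have
$$(D_\alpha q)(\iota_\alpha\gamma)=q(\gamma).$$
In particular $\iota_\alpha$ is rationally injective. The image of $\iota_\alpha$ is $\ker\omega_*$. Since $\pi_g(BG)$ is torsion free, this is the common kernel of the classes pulled back from $H^g(BG;\Q)$.

The map $F$ preserves $H^g(BG;\Q)$, so $f_*$ carries the image of $\iota_\alpha$ isomorphically onto the image of $\iota_\beta$. It therefore induces an automorphism of the non-zero lattice $\pi_{d+g}(BG)/\text{torsion}$. If $f_*\iota_\alpha\gamma=\iota_\beta\gamma'$, then
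$$q(\gamma')=F(D_\beta q)(\iota_\alpha\gamma)=\lambda\,(q\circ\Lambda)(\gamma).$$
So this automorphism is $\lambda\Lambda_{d+g}$. Its determinant is $\pm1$, and $\Lambda_{d+g}$ has finite order by Lemma \ref{order}. Hence $\lambda=\pm1$.
\end{proof}

\begin{proof}
[Proof of Theorem \ref{classification}]
We first prove (2). There is nothing to show if $\alpha$ and $\beta$ both have finite order. Suppose that exactly one of them has finite order, and take a prime $p$ not dividing that order. By Theorem \ref{multiple}, exactly one of $(B_\alpha)^\wedge_p$ and $(B_\beta)^\wedge_p$ is homotopy equivalent to $(B_0)^\wedge_p$, a contradiction. So we may assume that both have infinite order. By \eqref{beta} and Lemma \ref{lambda}, $\beta=\pm\Lambda_d\alpha$ in $\pi_d(BG)\otimes\Q$.

If $\pi_d(BG)$ has rank one, then $\Lambda_d=\pm1$ by Lemma \ref{order}, and we take $\sigma=1$. Otherwise $G=\Spin(4m)$ and $d=4m$ with $m\ge2$. In this case choose $b\in\C$ with $b^2=c$. The map $b^{-1}\Lambda$ is an isometry normalizing $W$, so it permutes the reflections of $W$ and hence the lines spanned by the coroots. All coroots have the same length, so it permutes the coroots. It is therefore induced by an automorphism $\sigma$ of $G$. Then $\Lambda_d=b^{2m}\sigma_*=\pm\sigma_*$, which proves (2).

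We next prove (1). If $\beta=\pm\sigma_*\alpha$, then $\sigma$ and, if necessary, a reflection of $S^d$ give an isomorphism of the gauge groups. The converse follows from (2) when $d<2n_\ell$. When $d=2n_\ell$, we have $\pi_d(BG)\cong\Z$ because $n_\ell$ occurs only once in the type of $G$, and the converse follows from Theorem \ref{multiple}.

The last assertion holds because the outer automorphism group of $G$ and the torsion subgroup of $\pi_d(BG)$ are finite.
\end{proof}

\end{document}
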